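\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Isolated singularities from loops of real polynomials]{Constructing isolated singularities from loops of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bode's theorem that the square of a strictly homogeneous braid closes to the link of an isolated singularity of a polynomial in $u$, $v$ and $\overline v$. The main step is to find a loop of polynomials whose roots trace the braid and whose critical values turn monotonically about zero. Earlier proofs obtain this loop by lifting through a covering map. We write it down, as a loop of real polynomials plus a small imaginary term given by Lagrange interpolation.
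\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A polynomial map $f:\R^4\to\R^2$ with $f(0)=0$ has an \textit{isolated singularity} at the origin if its Jacobian matrix vanishes there and has rank two at all other nearby points. The zeros of $f$ on a small sphere $S^3_\rho$ then form a link, and such links are called \textit{real algebraic}. They are fibered by a theorem of Milnor \cite{milnor}, and Benedetti and Shiota conjectured the converse \cite{bs}. Early examples beyond complex plane curves are due to Looijenga \cite{looijenga} and Perron \cite{perron}.

A braid on $s$ strands is \textit{strictly homogeneous} if it has a word in which each Artin generator $\sigma_j$, $1\le j\le s-1$, occurs at least once, and always with the same exponent $\varepsilon_j\in\{\pm1\}$. Stallings proved that these braids have fibered closures \cite{stallings}. The purpose of this paper is to simplify the proof of the following result.

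\begin{theorem}[Bode \cite{bode}]\label{main}
Let $w$ be a strictly homogeneous braid on $s\ge2$ strands and let $B=w^2$. There is a map $f:\C^2\to\C$ with these properties:
\begin{itemize}
\item $f$ is a polynomial in $u$, $v$, $\overline v$, of degree $s$ in $u$;
\item the origin is an isolated singularity of $f:\R^4\to\R^2$;
\item for every $\rho>0$, the link $f^{-1}(0)\cap S^3_\rho$ is ambient isotopic to the closure of $B$.
\end{itemize}
In particular, $B$ has a real algebraic closure.
\end{theorem}

The assumption $s\geq2$ is implicit in \cite{bode}; see Remark \ref{one}.

The difficult part of the theorem is to represent $w$ by a loop of complex polynomials in which every critical value has nonzero angular velocity. For this, \cite{bode} quotes a lemma of Bode and Dennis \cite{bd}, whose idea goes back to Rudolph \cite{rudolph}. The shortest proof of the lemma that we know is the one given, for a larger class of braids, by Bode and Hirasawa \cite[Section 2]{bh}. They identify certain loops of polynomials with the generators, deform the resulting motion of the critical values, and lift the deformation back to polynomials. The lifting rests on the theorem that passing to critical values is a covering map \cite{bcn,braided}. Bode later removed the square from the theorem by a considerably longer argument that builds on such loops \cite{thomo}.

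Our proof needs no covering theorem. We start from the obvious loop for $w$, in which two roots move at a time, and flatten it to a loop $p$ of real polynomials with real critical points $c_j(t)$ and critical values $a_j(t)$. If $q$ is real, the critical values of $p+i\eta q$ are
\[
a_j+i\eta b_j+O(\eta^2),\qquad\text{where } b_j=q(c_j).
\]
Their direction of rotation is therefore governed by the Wronskians $a_jb_j'-a_j'b_j$. A one-line formula gives functions $b_j$ whose Wronskians have the right signs, and finding $q$ is then a linear interpolation problem.

This construction is the new part of the paper. The criterion on critical values, the plan of starting from one loop per letter, and the weighted cone that produces $f$ come from \cite{bd,bh,bode}. Small imaginary perturbations of real functions are used to build fibrations in A'Campo's work on divides \cite{acampo}, and interpolation is used to resolve singular braids in \cite{thomo}. None of the results of these papers is used below.

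Section \ref{sec:loops} fixes the terminology for loops of polynomials. Section \ref{sec:homog} constructs the loop for $w$, and Section \ref{sec:real} deduces Theorem \ref{main}.

\section{Braids and loops of polynomials}\label{sec:loops}

By a \textit{loop} we mean a monic polynomial $g(u,t)$ of degree $s$ in $u$ whose coefficients are smooth $2\pi$-periodic functions of $t$. If its roots are simple for all $t$, that is, if no critical value is ever zero, they trace a braid as $t$ runs through $[0,2\pi]$. A path of loops with simple roots gives an isotopy of closed braids in $\C\times S^1$. We say that $g$ \textit{represents} $w$ if such a path joins it to a loop whose roots trace $w$. In that case $g(u,2t)$ represents $w^2$. We take $\sigma_j$ to be the anticlockwise half-turn of the $j$th and $(j+1)$st roots.

\begin{definition}
A loop $g$ is \textit{fibering} if
\begin{equation}\label{eq:fib}
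\im(\overline g\,\partial_tg)\ne0\quad\text{at every point where }\partial_ug=0.
\end{equation}
\end{definition}

A fibering loop has simple roots. Condition \eqref{eq:fib} is the absence of argument-critical points in \cite{bode}, and the braids of such loops are called P-fibered in \cite{bh,thomo}.

\begin{lemma}\label{trig}
If $w$ is represented by a fibering loop, then it is represented by a fibering loop whose coefficients are trigonometric polynomials.
\end{lemma}

\begin{proof}
Let $g$ be the given loop. The critical points of all loops whose coefficients are close to those of $g$ lie in one compact disc $D$. On $D\times S^1$ the function $|\partial_ug|+|\im(\overline g\,\partial_tg)|$ has a positive minimum. Hence every loop in a small $C^1$-ball about $g$ is fibering. The ball is convex, so these loops all represent $w$. Truncating the Fourier series of the coefficients of $g$ at a high order gives a loop in the ball.
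\end{proof}

\section{Fibering loops for homogeneous braids}\label{sec:homog}

Fix a strictly homogeneous word $w$, with exponents $\varepsilon_1,\dots,\varepsilon_{s-1}$. We first write down the obvious loop for $w$ and separate its real and imaginary parts.

\begin{lemma}\label{model}
There are a real loop $p$ and a real polynomial $q_0(u,t)$ of degree less than $s$ in $u$, smooth and $2\pi$-periodic in $t$, such that:
\begin{itemize}
\item[(i)] for $0<\eta\le1$, the roots of $p+i\eta q_0$ are simple and trace $w$;
\item[(ii)] $p(\cdot,t)$ always has $s-1$ distinct real critical points $c_1(t)<\dots<c_{s-1}(t)$;
\item[(iii)] each function $a_j(t)=p(c_j(t),t)$ has a finite, nonempty set of zeros $Z_j$ in $[0,2\pi)$, and
\begin{equation}\label{eq:sign}
\varepsilon_j\,a_j'(\tau)\,q_0(c_j(\tau),\tau)<0\qquad\text{for }\tau\in Z_j.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le j\le s-1$ and $|z|\le 1$ put
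\[
P_{j,z}(u)=\big((u-2j)^2-z\big)R_j(u),\qquad R_j(u)=\prod_{\substack{1\le k\le s\\ k\ne j,\,j+1}}\big(u-(2k-1)\big).
\]
For $z=1$ the roots are $1,3,\dots,2s-1$, whatever $j$ is. Only the two roots $2j\pm\sqrt z$ depend on $z$, and they stay within distance $1$ of $2j$. So the roots trace $\sigma_j^{\pm1}$ when $z$ starts at $1$ and winds $\pm1$ times about $0$. The only multiple root is the double root $2j$ at $z=0$.

For $z\in[0,1]$, Rolle's theorem gives $P_{j,z}$ exactly $s-1$ distinct real critical points, and at $z=0$ the $j$th of them is $2j$. Simple real roots of a real polynomial stay real and simple under small real perturbations. Hence there is a $\delta\in(0,1)$ such that the critical points are real and distinct for all $z\in[-\delta,1]$ and all $j$.

Divide $[0,2\pi]$ into consecutive intervals, one for each letter of $w$. On the interval of a letter $\sigma_j^{\varepsilon_j}$, let $x(t)+iy(t)$ run smoothly once around the circle with diameter $[-\delta,1]$, anticlockwise if $\varepsilon_j=1$ and clockwise otherwise. Let it rest at $1$ near the ends of the interval and have nonzero speed when it is not at $1$. Then $x$ vanishes exactly twice in the interval, and $\varepsilon_jx'y<0$ at both times. On this interval define
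\[
p=P_{j,x(t)},\qquad q_0=-y(t)R_j.
\]
The pieces fit together smoothly and periodically, and (ii) holds by the choice of $\delta$. Since $p+i\eta q_0=P_{j,x+i\eta y}$, so does (i).

The $c_j$ are smooth, being simple roots of $\partial_up$. Now $a_j(\tau)=0$ means that $c_j(\tau)$ is a multiple root of $p(\cdot,\tau)$. This happens exactly when $\tau$ lies in the interval of a letter $\sigma_j^{\varepsilon_j}$ and $x(\tau)=0$. As this letter occurs in $w$, the finite set $Z_j$ is nonempty. At $\tau\in Z_j$ we have $c_j=2j$, and therefore
\[
a_j'=\partial_tp(2j,\tau)=-x'R_j(2j),\qquad q_0(c_j,\tau)=-yR_j(2j).
\]
So the left side of \eqref{eq:sign} is $\varepsilon_jx'y\,R_j(2j)^2<0$.
\end{proof}

We now keep the real part $p$ and replace the imaginary part.

\begin{proposition}\label{key}
Every strictly homogeneous braid $w$ is represented by a fibering loop.
\end{proposition}

\begin{proof}
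With the notation of Lemma \ref{model}, set
\[
b_j(t)=-\varepsilon_j\,a_j(t)\sum_{\tau\in Z_j}\cot\frac{t-\tau}{2}.
\]
The zeros of $a_j$ cancel the poles, so $b_j$ extends to a smooth $2\pi$-periodic function. Differentiating $b_j/a_j$ gives
\begin{equation}\label{eq:wronski}
\varepsilon_j(a_jb_j'-a_j'b_j)=\frac12\sum_{\tau\in Z_j}\frac{a_j(t)^2}{\sin^2\frac{t-\tau}{2}}>0.
\end{equation}
The inequality holds for all $t$: the sum is nonempty, and at $\tau\in Z_j$ its value by continuity, including the factor $\frac12$, is $2a_j'(\tau)^2$, which is nonzero by \eqref{eq:sign}.

Let $q_1$ be the Lagrange polynomial that takes the value $b_j(t)$ at $c_j(t)$,
\[
q_1(u,t)=\sum_{j=1}^{s-1}b_j(t)\prod_{k\ne j}\frac{u-c_k(t)}{c_j(t)-c_k(t)}.
\]
We claim that $p+i\eta q_1$ is the required loop for all small $\eta>0$. To compare it with $p+i\eta q_0$, put $q_\lambda=(1-\lambda)q_0+\lambda q_1$ for $\lambda\in[0,1]$.

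By (ii), the implicit function theorem and compactness, for small $|\eta|$ the $s-1$ critical points of $p+i\eta q_\lambda$ are smooth functions of $(t,\lambda,\eta)$, equal to the $c_j(t)$ at $\eta=0$. Let $V_j$ be the corresponding critical values. The motion of a critical point contributes nothing to the first derivatives of its critical value, because the $u$-derivative vanishes there. Thus Taylor's formula in $\eta$ reads
\begin{equation}\label{eq:taylor}
V_j=a_j+i\eta\,\beta_j+\eta^2E_j,\qquad \beta_j(t,\lambda)=q_\lambda(c_j(t),t),
\end{equation}
where $E_j$ is smooth in $(t,\lambda,\eta)$ and periodic in $t$. In particular $E_j$ and $\partial_tE_j$ are bounded for small $|\eta|$. Both halves of the claim follow from \eqref{eq:taylor}.

\textit{The loop represents $w$.} At $\tau\in Z_j$, inequality \eqref{eq:wronski} says that $\varepsilon_ja_j'b_j<0$. By \eqref{eq:sign}, the numbers $b_j(\tau)$ and $q_0(c_j(\tau),\tau)$ are then nonzero and of the same sign, so their convex combination $\beta_j(\tau,\lambda)$ is nonzero. Hence $a_j+i\beta_j$ never vanishes, and $|a_j+i\beta_j|\ge\kappa$ for some constant $\kappa>0$. For small $\eta>0$ we get
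\[
|V_j|\ge\eta\kappa-\eta^2|E_j|>0\qquad\text{for all }j,\ t,\ \lambda.
\]
So the loops $p+i\eta q_\lambda$, $0\le\lambda\le1$, have simple roots, and they represent $w$ by (i).

\textit{The loop is fibering.} Let $g=p+i\eta q_1$, so that $\beta_j=b_j$. At the $j$th critical point we have $g=V_j$ and $\partial_tg=\partial_tV_j$. Therefore
\[
\im(\overline g\,\partial_tg)=\eta\,(a_jb_j'-a_j'b_j)+O(\eta^2)
\]
uniformly in $t$. By \eqref{eq:wronski}, this is nowhere zero for small $\eta>0$.
\end{proof}

\section{Real algebraic links}\label{sec:real}

It remains to take the weighted cone over the loop, as in \cite{bode}. Using the weighted coordinate throughout lets us treat all spheres at once.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key} and Lemma \ref{trig}, $w$ is represented by a fibering loop
\[
g(u,t)=u^s+\sum_{n=1}^s\sum_{|m|\le N}A_{n,m}\,u^{s-n}e^{imt}.
\]
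Let $k=N+1$ and define
\[
f(u,v)=u^s+\sum_{n=1}^s\sum_{|m|\le N}A_{n,m}\,u^{s-n}\,v^{kn+m}\,\overline v^{\,kn-m}.
\]
The exponents $kn\pm m$ are positive. So $f$ is a polynomial in $u$, $v$, $\overline v$ of degree $s$ in $u$, and $f(u,0)=u^s$. Every monomial has total degree at least two, so $f$ and its Jacobian vanish at the origin. Where $v=re^{it}\ne0$, we use the coordinates $(\xi,r,t)$ with $\xi=u/r^{2k}$, in which
\begin{equation}\label{eq:cone}
f=r^{2ks}g(\xi,2t).
\end{equation}

We show that the Jacobian has rank two away from the origin. Since $f$ is holomorphic in $u$, this is clear where $\partial_uf\ne0$, which includes all points $(u,0)$ with $u\ne0$. At the remaining points we have $v\ne0$ and $(\partial_ug)(\xi,2t)=0$. There \eqref{eq:cone} and \eqref{eq:fib} give
\[
\im\big(\overline{\partial_rf}\;\partial_tf\big)=4ks\,r^{4ks-1}\,\im(\overline g\,\partial_tg)(\xi,2t)\ne0.
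\]
Hence $\partial_rf$ and $\partial_tf$ are linearly independent over $\R$, and the singularity is isolated.

Finally, let $\rho>0$. The circle $\{v=0\}$ in $S^3_\rho$ contains no zero of $f$. Its complement is the standard open solid torus, with coordinates $(u,t)$, $|u|<\rho$. On it
\[
\xi=\frac{u}{(\rho^2-|u|^2)^k},
\]
which is a radial, orientation-preserving diffeomorphism from the disc $|u|<\rho$ onto $\C$. So $(\xi,t)$ identifies the solid torus with $\C\times S^1$, without twisting. By \eqref{eq:cone}, it identifies $f^{-1}(0)\cap S^3_\rho$ with the closed braid $g(\xi,2t)=0$. Since $g(u,2t)$ represents $w^2$, this link is the closure of $B$.
\end{proof}

\begin{remark}\label{one}
For $s=1$, the map $f=u$ has all the listed properties except that the origin is a regular point. This cannot be improved. Suppose $f=A(v)u+C(v)$ has an isolated singularity at the origin. Then $A(0)=0$ and $C=O(|v|^2)$, so $f$ vanishes on the plane $v=0$. Regularity at the points $(u,0)$ with small $u\ne0$ forces the real differential $dA(0)$ to be invertible. Then $u=-C/A=O(|v|)$ is a second sheet of zeros through the origin, and the link is not a knot.
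\end{remark}

\end{document}
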